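\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newtheorem{conj}{Conjecture}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Adjacent vertex distinguishing index]{Adjacent Vertex Distinguishing Index of Graphs with Maximum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adjacent vertex distinguishing index of a graph is the least number of colors in a proper edge-coloring in which adjacent vertices meet different sets of colors. Zhang, Liu and Wang conjectured in 2002 that it is at most $\Delta+2$ for every graph with maximum degree $\Delta\ge 3$ and no isolated edge. We prove the conjecture for $\Delta=4$, its first open case. The bound of six colors is sharp.
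\end{abstract}

\maketitle
\noindent{\small Mathematics Subject Classification: 05C15 (05C70)}

\noindent{\small Keywords: adjacent vertex distinguishing edge-coloring, neighbor-distinguishing index, maximum degree four.}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. An edge is \emph{isolated} if it is adjacent to no other edge. Given an edge-coloring of a graph $G$, let $S(v)$ be the set of colors on the edges at $v$. A proper edge-coloring is \emph{adjacent vertex distinguishing} if $S(u)\ne S(v)$ for every edge $uv$. Such a coloring exists exactly when $G$ has no isolated edge, and the least number of colors that it can use is the \emph{adjacent vertex distinguishing index} $\chi'_a(G)$.

Zhang, Liu and Wang \cite{ZLW} introduced these colorings under the name of adjacent strong edge-colorings. Their conjecture, in the form given in \cite{JL}, says that distinguishing neighbors costs at most one color beyond Vizing's bound.

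\begin{conj}[Zhang, Liu and Wang '02]\label{conj}
If $G$ has maximum degree $\Delta\ge3$ and no isolated edge, then $\chi'_a(G)\le\Delta+2$.
\end{conj}

Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS} proved Conjecture \ref{conj} for $\Delta=3$ and for bipartite graphs. It also holds for 2-degenerate graphs \cite{WCLM} and for planar graphs with $\Delta\ge12$ \cite{HHW}. For very large $\Delta$, Hatami \cite{Hatami} obtained the bound $\Delta+300$, which Joret and Lochet \cite{JL} lowered to $\Delta+19$.

The bounds for small $\Delta$ are much further from the conjecture. Zhang, Wang and Lih \cite{ZWL} proved that $\chi'_a(G)\le\frac52(\Delta+2)$ for all $\Delta$, and this was improved by Wang, Wang and Huo \cite{WWH} and then, to $2\Delta+2$, by Vu\v{c}kovi\'c \cite{Vuckovic}. For $\Delta=4$, the best earlier bound that we know of is the following.

\begin{thm*}[Wang, Wang and Huo '15]
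If $G$ has maximum degree four and no isolated edge, then $\chi'_a(G)\le8$.
\end{thm*}

Greenhill and Ruci\'nski \cite{GR} showed that six colors suffice asymptotically almost surely for a random 4-regular graph. We show that six colors always suffice, which settles Conjecture \ref{conj} for $\Delta=4$.

\begin{theorem}\label{thm:main}
If $G$ has maximum degree at most four and no isolated edge, then $\chi'_a(G)\le6$.
\end{theorem}

The graph $K_{4,4}$ shows that the bound is sharp. In a proper 5-edge-coloring of it, each vertex misses exactly one color, and a color missed on one side is also missed on the other side.

Theorem \ref{thm:main} also gives a bound for all graphs, which is smaller than $2\Delta+2$ whenever $\Delta\ge6$.

\begin{cor}\label{cor:general}
If $G$ has maximum degree $\Delta$ and no isolated edge, then $\chi'_a(G)\le6\lceil\Delta/4\rceil$.
\end{cor}

Our coloring tool, Lemma \ref{lem:key}, rests on the reduction that Kostochka, Li, Ruksasakchai, Santana, Wang and Yu \cite{KLRSWY} used for strong edge-colorings of subcubic planar multigraphs. They delete a short cycle and join two of its outside neighbors by an auxiliary edge. The new edge prevents the remaining lists of colors from coinciding, so that distinct representatives can be chosen. We apply this reduction to the triangles of a conflict graph. In \cite{KLRSWY}, planarity supplies the reducible cycles. We obtain them by splitting $E(G)$ into a red part and a blue part, each with its own three colors, so that both conflict graphs are tree-like up to a matching. Two palettes of three colors were already used in \cite{GR}, on two Hamilton cycles. Here we make the split uneven, with three edges in one part and one in the other, at a set of vertices that nearly induces a forest.

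Section \ref{sec:prelim} fixes notation and proves the coloring tool. In Section \ref{sec:basic} we take a minimal counterexample and show that its edges between vertices of equal degree less than four form a matching. Section \ref{sec:cuts} selects the vertices at which the split is uneven, and Section \ref{sec:split} constructs the split and colors its two parts. Theorem \ref{thm:main} and Corollary \ref{cor:general} are proved in Section \ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:prelim}

A vertex of degree $d$ is called a \emph{$d$-vertex}. We write $G[X]$ for the subgraph induced by $X$. An edge-coloring is \emph{good} if it is proper, uses colors from $\{1,\dots,6\}$, and satisfies $S(u)\neq S(v)$ for every edge $uv$ that is not isolated.

When only some edges are colored, $S(v)$ is the set of colors currently present at $v$, and $v$ is \emph{complete} if all of its edges are colored. For a graph $G$ without isolated edges, a \emph{good partial coloring} is a proper coloring of some edges from $\{1,\dots,6\}$ in which adjacent complete vertices have different sets. For any $E'\subseteq E(G)$, a good coloring of $G-E'$ is a good partial coloring of $G$.

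Suppose that exactly one edge at $x$ is uncolored. A \emph{blocker} of $x$ is a complete neighbor $y$ of the same degree as $x$ with $S(x)\subseteq S(y)$. Let $A(x)$ be the set of colors that lie neither in $S(x)$ nor in the set of a blocker of $x$. If the last edge at $x$ receives a color from $A(x)$, then the colors at $x$ are distinct, and $x$ is distinguished from each neighbor that was already complete. Each blocker excludes one color outside $S(x)$. Thus a $d$-vertex $x$ with $b$ blockers has
\[
|A(x)|\ge 7-d-b .
\]

A \emph{triangular forest} is a graph each of whose blocks is a vertex, an edge or a triangle. Subgraphs of triangular forests are triangular forests. The class is also closed under identifying two vertices from different components, and under joining two such vertices by an edge.

\begin{lemma}\label{lem:key}
Let $F$ be a triangular forest, and let $M$ be a set of disjoint pairs of vertices of $F$. Then the graph $F+M$, obtained by making each pair in $M$ adjacent, has a proper vertex 3-coloring.
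\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. A vertex with at most two neighbors in $F+M$ can be deleted and colored last, so assume there is none. Then $F$ has minimum degree at least two. Hence an end block of $F$ is a triangle $abz$ in which $a$ and $b$ have degree two in $F$. Both have a third neighbor in $F+M$, so $M$ contains pairs $aa'$ and $bb'$, where $a',b'$ are distinct and lie outside the triangle.

Delete $a$ and $b$, and replace $aa'$ and $bb'$ in $M$ by the auxiliary pair $a'b'$. The pairs are still disjoint, so the smaller graph has a proper 3-coloring $\phi$. The list for $a$ is $\{1,2,3\}\setminus\{\phi(z),\phi(a')\}$, and the list for $b$ is $\{1,2,3\}\setminus\{\phi(z),\phi(b')\}$. Both are nonempty. Since $\phi(a')\ne\phi(b')$, their union has two elements. So they have distinct representatives, and $\phi$ extends.
\end{proof}

\section{Basic Properties}\label{sec:basic}

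To prove Theorem \ref{thm:main}, we show that every graph with maximum degree at most four has a good coloring. From here until the end of that proof, $G$ is a counterexample with as few edges as possible and with no isolated vertex. Then $G$ is connected and has at least two edges. Also $G\ne K_5$: if the edge $ij$ of $K_5$ is colored $i+j$ modulo 5, then $2i$ is the only one of the five colors missing at $i$.

\begin{lemma}\label{lem:two}
No 2-vertex of $G$ is adjacent to two 2-vertices.
\end{lemma}

\begin{proof}
Suppose that $u,v,w$ are 2-vertices with $uv,vw\in E(G)$. Take a good coloring of $G-\{vu,vw\}$, with $S(u)=\{\gamma\}$ and $S(w)=\{\delta\}$. Since $|A(u)|,|A(w)|\ge4$, we can give $vu$ and $vw$ distinct colors $\alpha\in A(u)\setminus\{\delta\}$ and $\beta\in A(w)\setminus\{\gamma\}$. The set at $v$ contains neither $\gamma$ nor $\delta$, so it differs from the sets at $u$ and $w$. If $uw\in E(G)$, then $\gamma=\delta$, and the sets at $u$ and $w$ differ because $\alpha\neq\beta$. So the coloring is good, a contradiction.
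\end{proof}

\begin{lemma}\label{lem:three}
No 3-vertex of $G$ is adjacent to two 3-vertices.
\end{lemma}

\begin{proof}
Suppose that the subgraph induced by the 3-vertices has a component $T$ with at least three vertices. If $T$ is a tree, let $R=z_1\dots z_mvu$ be a longest path in $T$, where $m\ge1$. Otherwise, let $R=vz_1\dots z_mv$ be a shortest cycle in $T$, where $m\ge2$, and put $u=z_1$. In both cases put $w=z_m$. Note that $R$ is an induced subgraph of $G$. Take a good coloring of $G-E(R)$. Every vertex outside $R$ is complete.

\begin{claim}\label{cl:front}
This coloring extends to a good partial coloring in which only $vu$ and $vw$ are uncolored, and each of $u,w$ has at most one blocker. If $R$ is a triangle, we may also require that $u$ has no blocker.
\end{claim}

\begin{proof}
If $R$ is a path, then $z_1$ and $u$ are leaves of $T$. Each has just one uncolored edge, and has no blocker while that edge is uncolored.

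If $R$ is a cycle, let $y_1$ be the neighbor of $z_1$ outside $R$. As $|S(y_1)\cup S(z_2)|\le5$, we can give $z_1z_2$ a color outside this set. Then $y_1$ does not block $u=z_1$. So $z_2$ is the only vertex that can become a blocker of $u$, and if $m=2$ it remains incomplete. Also, $z_2$ now has one uncolored edge and at most one blocker, since its two neighbors on $R$ are incomplete.

We color the remaining edges $z_iz_{i+1}$ in order. Suppose that $i<m$, that $z_iz_{i+1}$ is the only uncolored edge at $z_i$, and that $z_i$ has at most one blocker. Then $|A(z_i)|\ge3$. Let $y$ be the neighbor of $z_{i+1}$ outside $R$, and let $\pi$ be the color of $z_{i+1}y$.

If $\pi\notin S(z_i)$, color $z_iz_{i+1}$ from $A(z_i)\setminus\{\pi\}$. Then $z_i$ does not block $z_{i+1}$. If $\pi\in S(z_i)$, then $\pi\notin A(z_i)$. In this case color $z_iz_{i+1}$ from $A(z_i)$, avoiding the two colors of $S(y)\setminus\{\pi\}$ if $y$ is a 3-vertex. Then $y$ does not block $z_{i+1}$.

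Either way the partial coloring stays good. The third neighbor of $z_{i+1}$ is incomplete, so $z_{i+1}$ has at most one blocker. Hence we can continue until we reach $w=z_m$.
\end{proof}

Take the coloring from Claim \ref{cl:front}. Write $S_u$ and $S_w$ for the current two-element sets at $u$ and $w$, and choose three-element sets $A_u\subseteq A(u)$ and $A_w\subseteq A(w)$. We will give $vu$ and $vw$ distinct colors $\alpha\in A_u$ and $\beta\in A_w$.

The vertices $u$ and $w$ are adjacent only if $R$ is a triangle. In that case $|A(u)|=4$, and we choose $A_u$ to avoid the color $\rho$ of the edge at $w$ outside $R$. Then $u$ and $w$ will be distinguished: if $\rho\notin S_u$, then $\rho$ will be missing at $u$, and otherwise $S_u=S_w$ and we use $\alpha\ne\beta$. From now on the roles of $u$ and $w$ are symmetric.

Let $y$ be the neighbor of $v$ outside $R$, let $\pi$ be the color of $vy$, and let $Q=S(y)\setminus\{\pi\}$. We obtain a good coloring of $G$ if $\alpha,\beta,\pi$ are distinct and
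\begin{equation}\label{eq:finish}
\{\pi,\beta\}\ne S_u,\qquad \{\pi,\alpha\}\ne S_w,\qquad \{\alpha,\beta\}\ne Q .
\end{equation}

\begin{case}
$\pi$ lies in exactly one of $S_u,S_w$.
\end{case}

Say $\pi\in S_u$. Choose $\beta\in A_w\setminus S_u$. There are at least two choices of $\alpha\in A_u\setminus\{\beta\}$. None of them is $\pi$, and at most one gives $\{\alpha,\beta\}=Q$. So \eqref{eq:finish} can be satisfied.

\begin{case}
$\pi$ lies in both or in neither of $S_u,S_w$.
\end{case}

If $\pi$ lies in both, let $L_u=A_u\setminus S_w$ and $L_w=A_w\setminus S_u$. If it lies in neither, let $L_u=A_u\setminus\{\pi\}$ and $L_w=A_w\setminus\{\pi\}$. Then $|L_u|,|L_w|\ge2$. Any distinct $\alpha\in L_u$ and $\beta\in L_w$ differ from $\pi$ and satisfy the first two conditions in \eqref{eq:finish}. Every color of $L_u\cup L_w$ occurs in such a pair, so we are done unless $L_u=L_w=Q$.

Thus $y$ is a 3-vertex. Since $Q$ is disjoint from $S_u\cup S_w$, the vertex $y$ is adjacent to neither $u$ nor $w$. Uncolor $vy$. Now $y$ has at most two blockers, so $|A(y)|\ge2$, and we recolor $vy$ with some $\pi'\in A(y)\setminus\{\pi\}$. The set at $y$ becomes $Q\cup\{\pi'\}$. Color $vw$ with any $\beta\in Q$.

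If $\pi$ lies in neither of $S_u,S_w$, then $A_u=Q\cup\{\pi\}$, and we color $vu$ with $\pi$. The set at $v$ is $\{\pi',\pi,\beta\}$. The color $\pi$ is missing at $y$ and at $w$, and $\beta$ is missing at $u$. So the coloring is good.

Otherwise, write $S_u=\{\pi,\gamma\}$ and $S_w=\{\pi,\delta\}$. Then $A_u=Q\cup\{\delta\}$ and $A_w=Q\cup\{\gamma\}$. As $A_u$ is disjoint from $S_u$, we have $\gamma\ne\delta$, so by symmetry we may assume $\delta\ne\pi'$. Color $vu$ with $\delta$. The set $\{\pi',\delta,\beta\}$ at $v$ does not contain $\pi$, which is present at $u$ and $w$. It contains $\delta$, which is missing at $y$. Again the coloring is good, a contradiction.
\end{proof}

Let $N$ be the set of edges of $G$ that join two 2-vertices or two 3-vertices. By Lemmas \ref{lem:two} and \ref{lem:three}, $N$ is a matching. Let $W$ be the set of 4-vertices. Every edge whose ends have equal degrees lies in $N$ or in $G[W]$.

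\section{Maximum Cuts}\label{sec:cuts}

In this section we divide $W$ into the vertices whose edges will be split unevenly and those whose edges will be split evenly.

Let $H$ be a graph with maximum degree at most four. A \emph{maximum cut} of $H$ is a partition of $V(H)$ into two sides with as many edges between the sides as possible. Its \emph{inner graph} is the spanning subgraph formed by the edges within the sides. The terms \emph{inner degree} and \emph{inner cycle} refer to this subgraph, and an \emph{inner path} is a component of it that is a path. To \emph{move} a vertex is to transfer it to the other side.

In a maximum cut, every vertex has at least as many neighbors on the other side as on its own. Hence all inner degrees are at most two, and moving a vertex of inner degree two gives another maximum cut.

The next lemma is a form of the partition theorem of Borodin \cite{Borodin} and of Bollob\'as and Manvel \cite{BM}. Since we need the partition to be a maximum cut, we include a proof by the standard vertex-shuffling method (see also Catlin \cite{Catlin}).

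\begin{lemma}\label{lem:cut}
If $H$ has maximum degree at most four and contains no $K_5$, then some maximum cut of $H$ has no inner cycle.
\end{lemma}

\begin{proof}
Call a maximum cut \emph{optimal} if it has as few inner cycles as possible. Moving a vertex of an inner cycle destroys that cycle, so in an optimal cut it must create another. This gives the following.
\begin{itemize}
\item[$(*)$] If $x$ lies on an inner cycle of an optimal cut, then its two neighbors on the other side are the ends of an inner path, and moving $x$ gives an optimal cut.
\end{itemize}

Suppose that an optimal cut has an inner cycle $C_0$, and pick $x_0\in V(C_0)$. At step $i=0,1,\dots$ we move $x_i$. This leaves behind the inner path $P_i=C_i-x_i$, and closes some inner path $Q_i$ into a cycle $C_{i+1}$. Let $x_{i+1}$ be an end of $Q_i$.

Until some $Q_i$ is one of $P_0,\dots,P_{i-1}$, the paths $Q_i$ are distinct inner paths of the original cut. So there is a least $t$ such that $Q_t=P_s$ for some $s<t$. The vertices $x_0,\dots,x_t$ are distinct, since they come from distinct components of the original inner graph.

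Consider the cut just after step $t$. In it $P_{s+1}$ is an inner path, with ends $x_s$ and $y$, say. Both ends are adjacent to $x_{s+1}$, which is on the other side. Let $a$ and $b$ be the ends of $P_s$. They lie on the inner cycle $C_{t+1}$, are different from $x_{s+1}$, and are adjacent to both $x_s$ and $x_t$. By $(*)$, they are also adjacent to $y$.

If $ab\notin E(H)$, then moving $a$ and $b$ gives a maximum cut in which $x_s$ has inner degree three. So $ab\in E(H)$, and $C_{t+1}$ is the triangle $abx_t$. Move $a$. In the resulting optimal cut, $bx_t$ is an inner path, and $P_{s+1}$ together with $a$ forms an inner cycle. The neighbors of $x_s$ on the other side are $b$ and $x_{s+1}$, so $(*)$ gives $x_{s+1}=x_t$. If $x_sy\notin E(H)$, then moving $x_s$ and $y$ gives a maximum cut in which $b$ has inner degree three. Therefore $a,b,x_s,y,x_t$ induce a $K_5$, a contradiction.
\end{proof}

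\begin{lemma}\label{lem:partition}
There is a partition $W=U\cup B$ such that
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $G[U]$ is a forest, or it has exactly one cycle and that cycle is a triangle;
\item\label{P2} each component of $G[B]$ is a path (possibly a single vertex) or an even cycle;
\item\label{P3} $G-E(G[B])$ is connected;
\item\label{P4} if $G$ is 4-regular, then $|U|$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=G[W]$. In a maximum cut of $H$, the edges between the sides connect each component of $H$. Indeed, if an edge of $H$ left a component $K$ of the spanning subgraph formed by these edges, then moving all vertices of $K$ would enlarge the cut. Thus \ref{P3} holds whenever $B$ is contained in one side of a maximum cut of $H$. Every choice of $B$ below has this property.

Since $G$ is connected and $G\neq K_5$, the graph $H$ contains no $K_5$. Let $(X,Y)$ be a cut given by Lemma \ref{lem:cut}. If $G$ is not 4-regular, or if one side has even size, then $X$ and $Y$ serve as $U$ and $B$ in a suitable order. So assume that $G=H$ and that $|X|$ and $|Y|$ are odd.

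\setcounter{case}{0}
\begin{case}
No vertex has inner degree two.
\end{case}

Let $v$ have the largest inner degree, say $v\in Y$. Put $U=X\cup\{v\}$ and $B=Y\setminus\{v\}$. Only \ref{P1} needs checking. If $v$ has inner degree zero, then $X$ is independent and $G[U]$ is a forest. Otherwise $v$ has three neighbors in $X$. The components of $G[X]$ have at most two vertices each, so adding $v$ creates at most one cycle, and that cycle is a triangle.

\begin{case}
Some vertex has inner degree two.
\end{case}

We claim that some vertex of inner degree two can be moved without creating an inner cycle of length at least five. Otherwise, each such vertex is adjacent to both ends of an inner path with at least four vertices on the other side. Each of these paths contains at least two vertices of inner degree two. By counting, two vertices $c,c'$ of inner degree two are adjacent in this way to the ends $a,b$ of the same path. Move $c$, and then move the nonadjacent vertices $a$ and $b$. Each has inner degree two when it is moved, so the cut is still maximum. But $c'$ has gained two inner neighbors and lost at most one, so its inner degree is at least three. This proves the claim.

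Move a vertex as in the claim. Both sides now have even size, and there is at most one inner cycle, of length three or four. If it is a triangle, let $U$ be the side containing it. Otherwise let $U$ be a side containing no cycle. Let $B$ be the other side.
\end{proof}

\section{Red and Blue Edges}\label{sec:split}

Fix $U$ and $B$ as in Lemma \ref{lem:partition}. By \ref{P1}, we can orient $G[U]$ so that each vertex has outdegree at most one: orient the triangle, if there is one, cyclically, and direct every other edge toward the triangle or toward a root of its component. In this section we split the edges outside $N$ into two parts and color each part with three colors.

\begin{lemma}\label{lem:split}
The edges of $G-N$ can be labeled red and blue so that the following hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} Each vertex of $U$ has three edges with one label and one edge with the other. Its outgoing edge in $G[U]$, if it has one, is among the three.
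\item\label{S2} Each vertex outside $U$ has at most two red edges and at most two blue edges.
\item\label{S3} Adjacent edges of $G[B]$ have different labels.
\item\label{S4} If an edge of $N$ joins two 3-vertices, then both labels occur on the four edges adjacent to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the edges of each cycle of $G[B]$ alternately, which is possible by \ref{P2}, and delete these edges. Split each internal vertex of a path component of $G[B]$ into two vertices, one taking its two path edges and the other taking its two remaining edges. The resulting graph is connected by \ref{P3}, since each path stays attached through its ends. Now contract each edge of $N$, keeping parallel edges. (Hatami \cite{Hatami} contracts edges between vertices of small degree in a similar way.) Finally, if there are vertices of odd degree, add a new vertex $r$ adjacent to all of them. Call the resulting Eulerian multigraph $\Gamma$.

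If no vertex was added and $G$ is not 4-regular, let $r$ be a vertex of $\Gamma$ that comes from $V(G)\setminus W$. If $G$ is 4-regular, let $r$ be any vertex.

Take an Euler tour of $\Gamma$ starting at $r$. A \emph{pass} through a vertex is a pair of cyclically consecutive edges of the tour, the first entering that vertex and the second leaving it. Each vertex of $U$ has two passes. Mark one of them, choosing the one that contains its outgoing edge in $G[U]$ if there is such an edge. Label the edges in the order of the tour, keeping the label at each marked pass and changing it at each unmarked pass.

Every pass obeys this rule, except possibly the closing pass at $r$. If $G$ is 4-regular, then the closing pass obeys it too. Indeed, $|E(G)|=2|V(G)|$ and we deleted an even number of edges, so the number of passes is even. By \ref{P4}, the number of unmarked passes is then even as well. Hence, in all cases, the rule holds at every vertex that comes from $W$. This gives \ref{S1}, \ref{S3}, and \ref{S2} for the vertices of $B$.

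A 3-vertex not covered by $N$ is adjacent in $\Gamma$ to the added vertex $r$. Both of its passes change the label, so it satisfies \ref{S2}. Every other vertex outside $W$ has at most two edges in $G-N$. Lastly, an edge of $N$ between 3-vertices becomes a vertex of $\Gamma$ with two unmarked passes. At least one of them is not the closing pass, which gives \ref{S4}.
\end{proof}

Fix such a labeling. Call a vertex of $U$ \emph{red} or \emph{blue} according to the label that appears on three of its edges. By \ref{S1}, each edge of $G[U]$ has the label of its tail. By \ref{S2}, each vertex of $B$ has exactly two edges with each label.

\begin{lemma}\label{lem:color}
The red edges have a proper coloring with three colors such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} if $u,v\in U$ are adjacent blue vertices, then the red edge at $u$ and the red edge at $v$ have different colors;
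\item\label{C2} if $uv$ is a red edge of $G[B]$, then the other red edge at $u$ and the other red edge at $v$ have different colors;
\item\label{C3} if $uv\in N$ and each of $u,v$ has exactly one red edge, then these two edges have different colors.
\end{enumerate}
The same holds with red and blue interchanged.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the red edges. In each condition the two edges being compared are distinct, because $G$ is simple and neither of them is $uv$. (In \ref{C1}, the edge $uv$ has the label of its tail, so it is blue.) Also, neither of them lies in $G[B]$; for \ref{C2} this follows from \ref{S3}. A red edge of $G[B]$ is adjacent to only two red edges, so all such edges can be colored at the very end.

Let $E_0$ be the set of red edges not in $G[B]$. Two edges of $E_0$ have a \emph{primary conflict} if they share a vertex of $U$ or are compared in \ref{C1}. They have a \emph{secondary conflict} if they share a vertex outside $U$ or are compared in \ref{C2} or \ref{C3}. We must color $E_0$ so that conflicting edges get different colors.

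An edge $e\in E_0$ has at most one secondary conflict for each of its ends $x\notin U$, and no other secondary conflicts. To see this, recall that $x$ has at most two red edges. If its second red edge is in $E_0$, then $e$ conflicts with that edge. If its second red edge is in $G[B]$, then $e$ has one conflict from \ref{C2}. If it has no second red edge, then $e$ has at most one conflict from \ref{C3}, since $N$ is a matching.

In particular, an edge of $E_0$ with no end in $U$ has at most two conflicts in all. These edges can be colored greedily after the rest of $E_0$. Let $F$ be the graph whose vertices are the red edges with an end in $U$, and whose edges are the primary conflicts. The secondary conflicts between vertices of $F$ form a set $M$ of disjoint pairs. It remains to show that $F+M$ is 3-colorable.

For $u\in U$, let $K_u$ be the complete graph on the red edges at $u$. This is a triangle if $u$ is red and a single vertex if $u$ is blue. The graph $F$ is built from disjoint copies of the graphs $K_u$ by treating each edge $uv$ of $G[U]$ as follows.
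\begin{itemize}
\item If $uv$ is red, identify its copy in $K_u$ with its copy in $K_v$.
\item If $uv$ is blue and both ends are blue, join the vertex of $K_u$ to the vertex of $K_v$.
\item If $uv$ is blue and has a red end, do nothing.
\end{itemize}
If $G[U]$ is a forest, then each identification or new edge involves two different components of the graph built so far. So $F$ is a triangular forest, and Lemma \ref{lem:key} applies. Assume then that $G[U]$ contains its unique cycle, a directed triangle $uvw$.

\setcounter{case}{0}
\begin{case}
The triangle has both a red vertex and a blue vertex.
\end{case}

Some edge of the triangle is directed from a blue vertex to a red vertex. This edge is blue and has a red end, so it contributes nothing to $F$. The other edges of $G[U]$ form a forest, and we finish as before.

\begin{case}
The vertices $u,v,w$ are blue.
\end{case}

Treat the three edges of the triangle first. They join the single vertices $K_u,K_v,K_w$ into a triangle. Contracting $uvw$ turns $G[U]$ into a forest, so each later operation involves two different components. Again $F$ is a triangular forest, and Lemma \ref{lem:key} applies.

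\begin{case}
The vertices $u,v,w$ are red.
\end{case}

The edges $uv,vw,wu$ are red. Let $e_u,e_v,e_w$ be the third red edges at $u,v,w$. Form $F'$ from $F$ by deleting the three vertices $uv,vw,wu$ and making $e_u,e_v,e_w$ pairwise adjacent. Then $F'$ is built in the same way as $F$, with the one triangle $e_ue_ve_w$ in place of $K_u,K_v,K_w$. As in the previous case, $F'$ is a triangular forest. No pair of $M$ contains a deleted vertex, so Lemma \ref{lem:key} gives a 3-coloring of $F'+M$. Give $vw$, $wu$ and $uv$ the colors of $e_u$, $e_v$ and $e_w$, respectively. These three edges have conflicts only within $K_u,K_v,K_w$, so we obtain a proper 3-coloring of $F+M$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the minimal counterexample studied above. Using Lemma \ref{lem:color}, color the red edges from $\{1,2,3\}$ and the blue edges from $\{4,5,6\}$. This is a proper coloring of $G-N$. We check that $S(u)\ne S(v)$ for each edge $uv$ of $G$ whose ends have equal degrees. This is clear if $u$ and $v$ have different numbers of red edges, so assume that these numbers are equal. Vertices of $U$ have one or three red edges, and vertices of $B$ have two. Thus there are three possibilities.

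If $u,v\in U$, then both are blue or both are red. They are distinguished by \ref{C1}, applied to the red or to the blue edges, respectively.

If $u,v\in B$, then they are distinguished by \ref{C2}, applied to the edges with the label of $uv$.

If $uv\in N$, then there is a label that appears exactly once at each of $u$ and $v$. This is immediate for 2-vertices, and it follows from \ref{S4} for 3-vertices. So $u$ and $v$ are distinguished by \ref{C3}.

Each edge $uv$ of the matching $N$ is adjacent to at most four edges. Give it any color missing at both ends. This adds the same new color to $S(u)$ and $S(v)$, so they remain different, and it changes no set at a vertex of $W$. Adjacent vertices of different degrees now have sets of different sizes. Hence $G$ has a good coloring, a contradiction.
\end{proof}

For Corollary \ref{cor:general}, we follow the approach of \cite{ZWL,WWH,Vuckovic} and partition the edges into subgraphs of small degree.

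\begin{lemma}\label{lem:parts}
If a graph $H$ has maximum degree at most $4k$, then $E(H)$ can be partitioned into $k$ subgraphs of maximum degree at most four so that every edge that is isolated in its part is isolated in $H$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k=2$ we use induction on $|E(H)|$, and may assume that $H$ is connected and has at least two edges.

Suppose that both ends of some edge $e$ have degree at most three. Partition $H-e$ by induction. If $e$ is adjacent to an edge that is not isolated in $H-e$, put $e$ in the part of that edge, and otherwise put it in either part. Every isolated edge of $H-e$ is adjacent to $e$, and we transfer it to the part containing $e$. This partition is as required.

So assume that every edge has an end of degree at least four. We assign edges to the two parts alternately along an Euler tour. If $H$ has vertices of odd degree, we join them to a temporary new vertex and start there. Otherwise we start at a vertex of degree two or six, if one exists. In the remaining case all degrees are four or eight, so $|E(H)|$ is even, and we start anywhere. The edges at each vertex of $H$ are split as evenly as possible, except that a starting vertex of degree two or six may be split as $2+0$ or $4+2$. Both parts have maximum degree at most four, and each vertex of degree at least four has at least two edges in each part. So no edge is isolated in its part.

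Now let $k\ge3$. Embedding $H$ in a $4k$-regular graph and applying Petersen's 2-factor theorem gives a partition into $k$ subgraphs of maximum degree at most four. Choose such a partition with the fewest edges that are isolated in their parts. Suppose that one of these edges, $e$, is adjacent to an edge of another part. Repartition the union of the two parts by the case $k=2$. An edge that is now isolated in one of these parts is isolated in their union, so it was isolated in its part before. But $e$ is no longer isolated, contrary to our choice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Apply Lemma \ref{lem:parts} with $k=\lceil\Delta/4\rceil$. No part has an isolated edge, so Theorem \ref{thm:main} lets us color each part with its own six colors. The ends of any edge are distinguished by the colors of the part that contains it.
\end{proof}

\noindent\textbf{Conclusion.} The smallest case of Conjecture \ref{conj} left open is $\Delta=5$. A split into palettes of three and four colors would call for a four-color counterpart of Lemma \ref{lem:color}, and for a new treatment of adjacent 4-vertices. Flandrin et al. \cite{FMPSW} conjectured that, for $\Delta\ge3$, the colors $1,\dots,\Delta+2$ even suffice to distinguish adjacent vertices by the sums of their colors. Our argument compares the two palettes separately, so it does not give this stronger statement for $\Delta=4$.

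\end{document}
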